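\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\e}{\mathrm{e}}

\title{The projective form of Harada's Conjecture II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Let $h(G)$ be the product of the class sizes of a finite group $G$ divided by the product of its irreducible character degrees. Harada's Conjecture~II asserts that $h(G)$ is an integer. We show that its projective form fails for $p$-groups at every prime $p$, even if an error factor exponential in the class number is allowed. In particular, $h(G/N)$ need not divide $h(G)$. We also prove that both statements become true up to an absolute power: for instance, $h(G/N)$ divides $h(G)^{19}$ whenever $G$ is nilpotent. For arbitrary finite groups we bound $h(G/N)$ with the exponent $p/(p-1)$, where $p$ is the smallest prime divisor of $|G|$. This exponent cannot be lowered below $(3p+1)/(3p-1)$.
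\end{abstract}

\section{Introduction}

Let $G$ be a finite group with set of conjugacy classes $\Cl(G)$ and set of irreducible complex characters $\Irr(G)$. We write $k(G)$ for the common cardinality of these sets. The \emph{Harada number} of $G$ is
\[h(G):=\prod_{K\in\Cl(G)}|K|\Bigm/\prod_{\chi\in\Irr(G)}\chi(1).\]
Harada \cite[Conjecture~II]{Harada} conjectured that $h(G)$ is always an integer. This is known for the groups of order less than $1000$ (see \cite{Order512} and the computations of Sugimoto reported there). Recently, the inequality
\begin{equation}\label{known}
\prod_{K\in\Cl(G)}|K|\ge\bigl(|G|/k(G)\bigr)^{k(G)/2}
\end{equation}
was proved in \cite{Pairs}. As had been observed by Hida (see the account in \cite{Pairs}), it implies the conjecture for $p$-groups. The nilpotent case follows.

An inductive approach through Clifford theory leads to the characters lying over a fixed central character. For this reason counting conjectures usually come with a projective form (see \cite{Dade}, for example). Let $Z\le\Z(G)$, and let $\lambda\in\Irr(Z)$ be faithful. The class of $xZ$ in $G/Z$ is called \emph{good} if $x$ is not conjugate to $xz$ for any $1\ne z\in Z$. We set
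\[h(G,\lambda):=\prod_{\substack{K\in\Cl(G/Z)\\K\text{ good}}}|K|\Bigm/\prod_{\chi\in\Irr(G|\lambda)}\chi(1).\]
For $G=Q_8$ and $Z=\Z(G)$ this number is $1/2$. So a projective form of the conjecture must allow a correction factor, and Lemma~\ref{central} below suggests one factor $p$ for every class which is not good. We therefore consider the following questions.
\begin{enumerate}[(A)]
\item Given a prime $p$, is there a positive integer $c$ such that $c^{k(G)}h(G,\lambda)$ is an integer for all $p$-groups $G$ and all $\lambda$ as above?
\item Does $h(G/N)$ divide $h(G)$ for $N\unlhd G$?
\end{enumerate}

We answer both questions in the negative for every prime (Theorem~\ref{counter}). The smallest of our counterexamples to (B) has order $2^{33}$. Afterwards we show that the failure is controlled by a fixed power of $h(G)$ (Theorem~\ref{quotients}). As in \cite{Pairs} we work with commuting pairs $(x,y)$. The additional ingredient is to compare the classes of $x$, $y$, $xy,\ldots$ simultaneously. This bounds the deviations of the individual class sizes from the value suggested by \eqref{known}.

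Harada's conjecture for arbitrary finite groups is not settled in this paper. Questions (A) and (B) arise naturally from it, but we do not know a place where they have been posed in print. The best possible exponents in Theorem~\ref{quotients} also remain undetermined.

\section{Central subgroups}

We begin by relating the two questions.

\begin{Lemma}\label{central}
Let $Z\le\Z(G)$, and let $\lambda\in\Irr(Z)$ be faithful.
\begin{enumerate}[(i)]
\item The number of good classes of $G/Z$ is $|\Irr(G|\lambda)|$. The preimage of a good class $K$ is the union of $|Z|$ classes of $G$ of size $|K|$.
\item If $|Z|=p$ is a prime and exactly $b$ classes of $G/Z$ are not good, then
\[h(G)=h(G/Z)\,p^b\prod_{1\ne\mu\in\Irr(Z)}h(G,\mu).\]
\end{enumerate}
\end{Lemma}
\begin{proof}
The group $Z$ acts on $\Cl(G)$ by multiplication, and the orbits are the fibers of the map $\Cl(G)\to\Cl(G/Z)$. A class $K$ of $G/Z$ is good if and only if its fiber is a regular orbit. Since the preimage of $K$ has $|Z||K|$ elements, the second assertion of (i) follows.

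The set $\Irr(G|\lambda)$ is a basis of the space of class functions $f$ satisfying $f(xz)=\lambda(z)f(x)$ for $x\in G$ and $z\in Z$. As $\lambda$ is faithful, such a function vanishes on the non-regular orbits. On each regular orbit one value can be prescribed freely. This proves (i).

If $|Z|=p$ and $K$ is not good, then the preimage of $K$ is a single class of size $p|K|$. Now (ii) follows by splitting $\Irr(G)$ according to the characters of $Z$.
\end{proof}

In particular, a positive answer to (B) would give a positive answer to (A) in the case $|Z|=p$.

\section{Counterexamples}

Let $p$ be a prime, let $d\ge2$, and let $F$ be the field with $q:=p^d$ elements. All vector spaces in this section are taken over $\mathbb{F}_p$. Let $\Lambda:=F\wedge F$ be the exterior square of $F$, and let $m:=|\Lambda|=p^{d(d-1)/2}$. We choose a bilinear map $\gamma:F\times F\to\Lambda$ such that $\gamma(b,b')-\gamma(b',b)=b\wedge b'$. For instance, on an ordered basis $b_1,\ldots,b_d$ we may take $\gamma(b_i,b_j):=b_i\wedge b_j$ if $i<j$ and $\gamma(b_i,b_j):=0$ otherwise.

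Set $V:=F\oplus F$, $W:=F\oplus\Lambda$ and $U:=F\oplus0\le W$. For $v=(a,b)$ and $v'=(a',b')$ in $V$ let
\[c(v,v'):=\bigl(ab',\gamma(b,b')\bigr),\qquad[v,v']:=c(v,v')-c(v',v)=(ab'-a'b,\ b\wedge b').\]
Since $c$ is bilinear, the set $G_d:=V\times W$ is a group with respect to
\[(v,w)(v',w'):=\bigl(v+v',\ w+w'+c(v,v')\bigr).\]
It has order $q^3m$. We identify $W$ with the central subgroup $0\times W$.

\begin{Lemma}\label{classes}
The group $G_d$ has
\begin{enumerate}[(i)]
\item $qm$ classes of size $1$, namely the elements of $W$,
\item $(q-1)m$ classes of size $q$,
\item $p(q-1)m$ classes of size $q^2/p$,
\end{enumerate}
and no others. Every class outside $W$ is a union of cosets of $U$.
\end{Lemma}
\begin{proof}
The class of $(v,w)$ is $\{v\}\times(w+[v,V])$. Let $v=(a,b)\ne0$. If $b=0$, then $[v,V]=U$. These $q-1$ vectors give $|W:U|=m$ classes each. If $b\ne0$, we obtain $U\le[v,V]$ by taking $b'=0$. Thus $[v,V]=F\oplus(b\wedge F)$ has order $q^2/p$. These $q(q-1)$ vectors give $pm/q$ classes each.
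\end{proof}

For $\mu\in\Irr(\Lambda)$ let $p^{r(\mu)}$ be the number of $b\in F$ such that $\mu$ is trivial on $b\wedge F$.

\begin{Lemma}\label{characters}
Let $\mu\in\Irr(W)$.
\begin{enumerate}[(i)]
\item If $\mu$ is non-trivial on $U$, then $\Irr(G_d|\mu)$ consists of a single character, which has degree $q$.
\item If $\mu$ is trivial on $U$, and hence $\mu\in\Irr(\Lambda)$, then $\Irr(G_d|\mu)$ consists of $qp^{r(\mu)}$ characters of degree $p^{(d-r(\mu))/2}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $R$ be the subspace of all $v\in V$ such that $\mu$ is trivial on $[v,V]$. For $\chi\in\Irr(G_d|\mu)$ we have $\Z(\chi)=R\times W$. Since $G_d/\Z(\chi)$ is abelian, Theorem~2.31 in \cite{Isaacs} gives $\chi(1)^2=|V:R|$. The squares of the degrees in $\Irr(G_d|\mu)$ add up to $|G_d:W|=|V|$. Hence $|\Irr(G_d|\mu)|=|R|$.

In case (i) we have $R=0$, because $U\le[v,V]$ for all $v\ne0$. In case (ii) the vector $(a,b)$ lies in $R$ if and only if $\mu$ is trivial on $b\wedge F$.
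\end{proof}

\begin{Lemma}\label{ratio}
Let $N\le U$ be a subgroup of order $p^s$. Then
\[\log_ph(G_d/N)-\log_ph(G_d)=m\bigl(dq(1-p^{-s})-s(p+1)(q-1)\bigr).\]
\end{Lemma}
\begin{proof}
By Lemma~\ref{classes} the $(p+1)(q-1)m$ classes outside $W$ correspond bijectively to the classes of $G_d/N$ outside $W/N$. Each size is divided by $p^s$ under this correspondence. All other classes of both groups have size $1$. There are $qm(1-p^{-s})$ characters of $W$ which are non-trivial on $N$. By Lemma~\ref{characters}(i) the set $\Irr(G_d)\setminus\Irr(G_d/N)$ therefore consists of $qm(1-p^{-s})$ characters of degree $p^d$.
\end{proof}

In the next lemma $p$ is fixed, and the implied constants depend only on $p$.

\begin{Lemma}\label{size}
We have $k(G_d)<(p+2)qm$ and
\[\log_ph(G_d)=qm\Bigl(\frac{3p-1}{2}\,d+O(1)\Bigr)\qquad(d\to\infty).\]
\end{Lemma}
\begin{proof}
The first claim is immediate from Lemma~\ref{classes}. By Lemmas~\ref{classes} and \ref{characters} the classes of size $q$ cancel against the characters of degree $q$. This leaves
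\[\log_ph(G_d)=p(q-1)m(2d-1)-\frac q2\sum_{\mu\in\Irr(\Lambda)}p^{r(\mu)}\bigl(d-r(\mu)\bigr).\]
Counting the pairs $(\mu,b)$ such that $\mu$ is trivial on $b\wedge F$, we get
\[\sum_{\mu}p^{r(\mu)}=m\Bigl(1+\frac{p(q-1)}{q}\Bigr).\]
Now let $b,b'\in F$. The space $b\wedge F+b'\wedge F$ has dimension $0$, $d-1$ or $2d-3$ when $\langle b,b'\rangle$ has dimension $0$, $1$ or $2$ respectively. The second case occurs for $(p+1)(q-1)$ pairs. Therefore,
\[0\le\sum_\mu r(\mu)p^{r(\mu)}\le\sum_\mu p^{2r(\mu)}=\sum_{b,b'\in F}\frac{m}{|b\wedge F+b'\wedge F|}\le m\bigl(1+p(p+1)+p^3\bigr).\]
Altogether, $\log_ph(G_d)=qm\bigl(2pd-(p+1)d/2+O(1)\bigr)$.
\end{proof}

\begin{Theorem}\label{counter}
Let $p$ be a prime, let $Z\le U$ be of order $p$, and let $1\ne\lambda\in\Irr(Z)$.
\begin{enumerate}[(i)]
\item We have $h(G_d,\lambda)<p^{-dk(G_d)/(p^2+2p)}$.
\item If $d\ge p+4$, then $h(G_d)<h(G_d/Z)$.
\item Let $c>0$ and $\delta<(3p+1)/(3p-1)$. Then for all sufficiently large $d$ there is a central subgroup $N$ of $G_d$ such that $h(G_d/N)>c^{k(G_d)}h(G_d)^\delta$.
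\end{enumerate}
In particular, (A) and (B) have negative answers for $p$-groups of nilpotency class $2$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{classes} the good classes of $G_d/Z$ are the $qm/p$ elements of $W/Z$. By Lemma~\ref{characters} all characters over $\lambda$ have degree $q$. Hence $h(G_d,\lambda)=p^{-dqm/p}$, and (i) follows from $k(G_d)<(p+2)qm$.

If $d\ge p+4$, then $d(1-1/p)\ge p+3-4/p\ge p+1$. So Lemma~\ref{ratio} with $s=1$ yields (ii).

For (iii) choose $N\le U$ of order $p^s$, where $s:=\lfloor\sqrt d\rfloor$. Then Lemmas~\ref{ratio} and \ref{size} give
\[\log_ph(G_d/N)=qm\Bigl(\frac{3p+1}{2}\,d+o(d)\Bigr).\]
The claim follows by comparing this with Lemma~\ref{size}.
\end{proof}

For $p=2$ and $d=6$ we obtain a group $G$ of order $2^{33}$ with $h(G/Z)=2^{3\cdot2^{15}}h(G)$. We do not claim that this order is minimal.

\section{Commuting pairs}

For $t\in\mathbb{R}$ let $t^+:=\max\{t,0\}$ and $t^-:=\max\{-t,0\}$. We need two elementary inequalities.

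\begin{Lemma}\label{convex}
Let $t_1,\ldots,t_n\in\mathbb{R}$ satisfy $\sum\e^{-t_j}\le n$. Then $\sum t_j\ge0$ and $\sum t_j^-\le n/\e$. If any two different values $t_j$ differ by at least $\ln2$, then also
\[\sum t_j^-\le\frac{11}{2}\sum t_j.\]
\end{Lemma}
\begin{proof}
The function $\varphi(t):=t-1+\e^{-t}$ is non-negative, and by hypothesis $\sum\varphi(t_j)\le\sum t_j$. This gives the first claim. The second follows from $t^-\le\e^{-t-1}$.

Let $s:=(\ln2)/2<0.3466$. We have $\varphi(s)>0.0536$ and $\varphi(-s)>0.0676$. Thus $s\le\frac{13}{2}\varphi(s)$ and $s\le\frac{11}{2}\varphi(-s)$. Since $\varphi$ is convex and $\varphi(0)=0$, it follows that
\[t\le\frac{13}{2}\varphi(t)\quad(t\ge s),\qquad -t\le\frac{11}{2}\varphi(t)\quad(t\le-s).\]
Under the additional hypothesis one of the open intervals $(-s,0)$ and $(0,s)$ contains no $t_j$. In the first case $\sum t_j^-\le\frac{11}{2}\sum\varphi(t_j)\le\frac{11}{2}\sum t_j$. In the second case $\sum t_j^+\le\frac{13}{2}\sum t_j$, and we subtract $\sum t_j$ from both sides.
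\end{proof}

\begin{Lemma}\label{directions}
Let $p\ge2$ and $g_0,\ldots,g_p\in\mathbb{R}$. Then
\[(p-1)\sum_{a=0}^pg_a^-\le\sum_{a=0}^pg_a+\frac{p+1}{2}\sum_{0\le a<b\le p}(g_a+g_b)^-.\]
\end{Lemma}
\begin{proof}
We may assume that $g_0$ is the smallest of the numbers and that $g_0<0$. Set $m_b:=(g_0+g_b)^-$ for $b\ge1$. Adding the inequalities $g_b\ge g_0^--m_b$ we obtain
\[(p-1)g_0^-\le\sum_{a=0}^pg_a+\sum_{b=1}^pm_b.\]
Moreover, $g_b^-\le m_b/2$ for $b\ge1$ by the minimality of $g_0$. The claim follows.
\end{proof}

Now let $G\ne1$ be an arbitrary finite group. We put $k:=k(G)$ and $\rho:=\frac12\ln(|G|/k)$. For $x\in K\in\Cl(G)$ and $\chi\in\Irr(G)$ define
\[g(x):=g(K):=\ln|K|-\rho,\qquad f(\chi):=\rho-\ln\chi(1).\]
Then $\ln h(G)=\alpha+\beta$, where $\alpha:=\sum_Kg(K)$ and $\beta:=\sum_\chi f(\chi)$. Inequality~\eqref{known} from \cite{Pairs} says that $\alpha\ge0$. Our aim is to bound the sum of all negative contributions,
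\[\Delta(G):=\sum_{K\in\Cl(G)}g(K)^-+\sum_{\chi\in\Irr(G)}f(\chi)^-.\]

\begin{Theorem}\label{delta}\hfill
\begin{enumerate}[(i)]
\item If $p$ is the smallest prime divisor of $|G|$, then
\[\Delta(G)\le\frac{\ln h(G)}{p-1}+\frac{p\,k(G)}{\e}.\]
\item If $|G|$ is a prime power, then $\Delta(G)\le\frac{35}{2}\ln h(G)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We have $\sum_\chi\e^{-2f(\chi)}=\frac{k}{|G|}\sum_\chi\chi(1)^2=k$. So Lemma~\ref{convex} applies to the numbers $2f(\chi)$. It yields
\begin{equation}\label{chars}
\beta\ge0,\qquad\sum_\chi f(\chi)^-\le\frac{k}{2\e}.
\end{equation}

Let $\mathcal{C}$ be the set of commuting pairs in $G\times G$. Then $|\mathcal{C}|=k|G|$, and every class function $u$ satisfies
\begin{equation}\label{marginal}
\frac1{|G|}\sum_{(x,y)\in\mathcal{C}}u(x)=\frac1{|G|}\sum_{(x,y)\in\mathcal{C}}u(y)=\sum_{K\in\Cl(G)}u(K).
\end{equation}
Enlarging $\mathcal{C}$ to $G\times G$ we find
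\[\sum_{(x,y)\in\mathcal{C}}\e^{-g(x)-g(y)}\le\frac{|G|}{k}\Bigl(\sum_{x\in G}\frac1{|x^G|}\Bigr)^2=k|G|=|\mathcal{C}|.\]
Hence Lemma~\ref{convex} also applies to the numbers $g(x)+g(y)$ with $(x,y)\in\mathcal{C}$. Their sum is $2|G|\alpha$ by \eqref{marginal}. We conclude that
\begin{equation}\label{pairs}
\alpha\ge0,\qquad J:=\frac1{|G|}\sum_{(x,y)\in\mathcal{C}}\bigl(g(x)+g(y)\bigr)^-\le\frac{k}{\e}.
\end{equation}

Now let $p$ be any prime which does not exceed the smallest prime divisor of $|G|$. For $(x,y)\in\mathcal{C}$ set $x_a:=xy^a$ for $0\le a\le p-1$ and $x_p:=y$. If $a<b$, the map $(x,y)\mapsto(x_a,x_b)$ is described by an integral $2\times2$ matrix of determinant $1$ or $b-a<p$. This matrix is invertible modulo $|G|$, and so the map is a permutation of $\mathcal{C}$. We apply Lemma~\ref{directions} to $g(x_0),\ldots,g(x_p)$, sum over $\mathcal{C}$, and divide by $|G|$. By \eqref{marginal} the result is
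\[(p-1)(p+1)\sum_Kg(K)^-\le(p+1)\alpha+\frac{p+1}{2}\binom{p+1}{2}J,\]
that is,
\begin{equation}\label{key}
\sum_Kg(K)^-\le\frac{\alpha}{p-1}+\frac{p(p+1)}{4(p-1)}J.
\end{equation}
Since $\frac{p(p+1)}{4(p-1)}+\frac12\le\frac{3p}{4}+\frac12\le p$, part (i) follows from \eqref{chars}, \eqref{pairs} and \eqref{key}.

Finally, let $|G|$ be a power of a prime $\ell$. Any two of the numbers $2f(\chi)$ differ by an integral multiple of $\ln\ell$. The same holds for the numbers $g(x)+g(y)$. Thus the last part of Lemma~\ref{convex} gives $\sum_\chi f(\chi)^-\le\frac{11}{2}\beta$ and $J\le11\alpha$. Using \eqref{key} with $p=2$ we obtain
\[\Delta(G)\le\alpha+\frac{33}{2}\alpha+\frac{11}{2}\beta\le\frac{35}{2}(\alpha+\beta).\qedhere\]
\end{proof}

\section{Quotient groups and projective characters}

The number $\Delta(G)$ controls all partial products occurring in $h(G)$.

\begin{Lemma}\label{subsets}
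Let $\mathcal{K}\subseteq\Cl(G)$ and $\mathcal{X}\subseteq\Irr(G)$ such that $|\mathcal{K}|=|\mathcal{X}|$. Then
\[\e^{-\Delta(G)}\le\prod_{K\in\mathcal{K}}|K|\Bigm/\prod_{\chi\in\mathcal{X}}\chi(1)\le\e^{\Delta(G)}h(G).\]
\end{Lemma}
\begin{proof}
Since $|\mathcal{K}|=|\mathcal{X}|$, the logarithm of the middle term equals $\sum_{K\in\mathcal{K}}g(K)+\sum_{\chi\in\mathcal{X}}f(\chi)\ge-\Delta(G)$. The upper bound is the lower bound applied to the complements of $\mathcal{K}$ and $\mathcal{X}$.
\end{proof}

\begin{Theorem}\label{quotients}
Let $G\ne1$ be a finite group and $N\unlhd G$. Let $\lambda$ be a faithful irreducible character of a central subgroup of $G$.
\begin{enumerate}[(i)]
\item If $p$ is the smallest prime divisor of $|G|$, then
\[h(G/N)\le2^{pk(G)}h(G)^{p/(p-1)}\qquad\text{and}\qquad h(G,\lambda)\ge2^{-pk(G)}h(G)^{-1/(p-1)}.\]
\item If $G$ is a $p$-group, then $h(G)^{18}h(G,\lambda)$ is an integer.
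\item If $G$ is nilpotent, then $h(G/N)$ divides $h(G)^{19}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
For every class of $G/N$ choose a class of $G$ which maps onto it. The latter is at least as large as the former. Lemma~\ref{subsets} with $\mathcal{X}=\Irr(G/N)$ therefore shows that
\[h(G/N)\le\e^{\Delta(G)}h(G).\]
Similarly, by Lemma~\ref{central}(i) every good class is the image of a class of $G$ of the same size. Taking $\mathcal{X}=\Irr(G|\lambda)$ we get
\[h(G,\lambda)\ge\e^{-\Delta(G)}.\]
Now (i) follows from Theorem~\ref{delta}(i), because $1/\e<\ln2$.

Let $G$ be a $p$-group. Then $h(G)$, $h(G/N)$ and $h(G,\lambda)$ are powers of $p$ with integral exponents. The first two are at least $1$ by \eqref{chars} and \eqref{pairs}. Hence Theorem~\ref{delta}(ii) gives (ii), as well as (iii) for $p$-groups.

Finally, let $G=P_1\times\ldots\times P_n$ be the direct product of its Sylow subgroups. Then $N=N_1\times\ldots\times N_n$ with $N_i\unlhd P_i$, and
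\[h(G)=\prod_{i=1}^nh(P_i)^{\prod_{j\ne i}k(P_j)}.\]
The same formula holds for $G/N$ with $P_i/N_i$ in place of $P_i$. Since $k(P_j/N_j)\le k(P_j)$, part (iii) follows from the case of $p$-groups.
\end{proof}

Theorem~\ref{delta} also restricts the $p$-groups whose Harada number is small compared with their class number. In such a group almost all class sizes and almost all character degrees are equal to the same power of $p$.

\begin{Corollary}
Let $G\ne1$ be a $p$-group, and let $a$ be an integer nearest to $\frac12\log_p(|G|/k(G))$. Then
\[\bigl|\{K\in\Cl(G):|K|\ne p^a\}\bigr|+\bigl|\{\chi\in\Irr(G):\chi(1)\ne p^a\}\bigr|\le72\log_ph(G).\]
\end{Corollary}
\begin{proof}
By Theorem~\ref{delta}(ii) we have
\[\sum_K|g(K)|+\sum_\chi|f(\chi)|=\ln h(G)+2\Delta(G)\le36\ln h(G).\]
Every class and every character counted in the statement contributes at least $(\ln p)/2$ to the left-hand side.
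\end{proof}

We close by comparing the bounds with the examples. Let $\delta_p$ be the infimum of all $\delta$ for which there is a constant $c$ such that $h(G/N)\le c^{k(G)}h(G)^\delta$ holds for all $p$-groups $G$ and all $N\unlhd G$. Theorems~\ref{counter}(iii) and \ref{quotients}(i) give
\[1+\frac{2}{3p-1}\le\delta_p\le1+\frac{1}{p-1}.\]
Thus $\delta_p-1$ is determined up to a factor of at most $5/2$. The case $p=2$ shows that the exponent $19$ in Theorem~\ref{quotients}(iii) cannot be replaced by a number smaller than $7/5$, even if divisibility is weakened to an inequality.

\end{document}
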